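# Local well-posedness of the 3D Euler–plate system in $H^r$, $r>1$, with Hölder vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The incompressible Euler equations beneath a linear elastic plate were known to have unique local solutions for velocities in $H^r$, $r>5/2$, and plates in $H^{r+3/2}\times H^{r-1/2}$. We prove existence, uniqueness and continuous dependence for every $r>1$, provided the initial vorticity is Hölder continuous. This condition is automatic for $r>5/2$. The initial velocity need not be Lipschitz, or even bounded, but the particle flow is still $C^{1+\alpha}$.

## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $\Omega_h=\{(x,z):x\in\mathbb T^2,\ 0<z<h(x)\}$ and $\mathbf n=(-\nabla h,1)$. For $0\le\nu\le1$ we study the system of Kukavica and Tuffaha [KT], with $h=1+w$ in their notation:

$$
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla p=0\quad\text{in }\Omega_{h(t)},\\
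&h_{tt}+\Delta^2h-\nu\Delta h_t=p|_{z=h},
\end{aligned}\tag{1.1}
$$

subject to

$$
\operatorname{div}u=0,\qquad u_3|_{z=0}=0,\qquad u|_{z=h}\cdot\mathbf n=h_t. \tag{1.2}
$$

We write $\omega=\operatorname{curl}u$. The initial values of $(h,h_t,u)$ lie in the scale

$$
(h_0,h_1,u_0)\in H^{r+3/2}(\mathbb T^2)\times H^{r-1/2}(\mathbb T^2)\times H^r(\Omega_{h_0}).\tag{1.3}
$$

### Previous results

For $h_0\equiv1$, [KT] proved a priori estimates for $r>5/2$, and existence and uniqueness for $r\ge3$. Aydın, Kukavica and Tuffaha [AyKT] extended existence and uniqueness to $r>5/2$. To my knowledge, this is the best previous result for (1.1).

Rougher solutions are known for two-dimensional irrotational flows. Alazard, Kukavica and Tuffaha [AlKT] constructed global weak solutions. Alazard, Shao and Yang [ASY] proved global well-posedness at energy regularity on the line, using the Schrödinger character of the beam equation. Wang and Yang [WY] treated a damped beam.

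### The result

**Definition.** A *solution* on $[0,T]$ is a pair $(h,u)$ with $\inf h>0$ that satisfies (1.2) and the following two conditions.

1. For some $r>1$ and $\alpha>0$, the norms in (1.3) and $\|\omega\|_{C^\alpha}$ are bounded in time.
2. For every test field $W$,
$$
\int_0^T\!\!\int_{\Omega_{h(t)}}u\cdot(W_t+u\cdot\nabla W)+\int_0^T\!\!\int_{\mathbb T^2}\big(h_tg_t-\Delta h\,\Delta g+\nu h_t\Delta g\big)=0.\tag{1.4}
$$

Here a test field is divergence free, vanishes near $t=0,T$, and satisfies $W\in L^2_tH^1$, $W_t\in L^2_tL^{3/2}$ and $W_3|_{z=0}=0$. Its flux $g=W|_{z=h}\cdot\mathbf n$ is required to be smooth.

This is the usual weak form of (1.1), and the solutions of [KT, AyKT] satisfy it. Proposition 3 recovers the pressure and shows that the initial values are well defined.

Fix $0<\alpha<1/2$ and $1+\alpha<r_0\le3/2$. For $r\ge r_0$, *data of class $r$* are data (1.3) satisfying (1.2), $\min h_0>0$ and $\operatorname{curl}u_0\in C^\alpha$. Their *size* is

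$$
(\min h_0)^{-1}+\|h_0\|_{H^{r_0+3/2}}+\|h_1\|_{H^{r_0-1/2}}+\|u_0\|_{H^{r_0}}+\|\operatorname{curl}u_0\|_{C^\alpha}.\tag{1.5}
$$

Let $S=\mathbb T^2\times(0,1)$, let $\Phi:S\to\Omega_h$ be the flattening map of §2.1, and put $v=u\circ\Phi$.

**Theorem 1.** For every $R$ there is $T=T(R,r_0,\alpha)>0$ such that the following holds for all $r\ge r_0$, all $\nu\in[0,1]$, and all data of class $r$ and size at most $R$.

**(a) Existence.** There is a solution with $\omega\in L^\infty_tC^\alpha$ and
$$(h,h_t,v)\in C\big([0,T];H^{r+3/2}\times H^{r-1/2}\times H^r(S)\big).$$

**(b) Uniqueness.** Any two solutions with the same initial data coincide on their common interval.

**(c) Dependence.** On this set of data, the solution map is continuous from $H^{r+3/2}\times H^{r-1/2}\times H^r(S)$ into the space in (a). It is Lipschitz in the norm of $H^{3/2}\times H^{-1/2}\times L^2(S)$, uniformly in time.

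**(d) Particle flow.** The velocity lies in $L^2_tC^\alpha$. Its trajectories are unique, and its flow maps are $C^{1+\alpha}$ diffeomorphisms.

Since $\alpha$ and $r_0-1$ can be arbitrarily small, every $r>1$ is covered. For $r>5/2$, Sobolev embedding gives the Hölder condition, so all data of [KT, AyKT] are included.

| | [AyKT] | Theorem 1 |
|---|---|---|
| velocity | $H^{5/2+}$ | $H^{1+}$ |
| vorticity | $H^{3/2+}\subset C^{0+}$ | $C^{0+}$ |
| plate $(h,h_t)$ | $H^{4+}\times H^{2+}$ | $H^{5/2+}\times H^{1/2+}$ |
| initial plate | flat | any positive graph |

The time $T$ does not depend on $r$. Hence smooth solutions continue as long as the rough quantity (1.5) stays bounded.

For $r\le5/2$ the Hölder condition is an additional hypothesis. Some such hypothesis is to be expected, because the Euler equations are ill-posed in $H^{5/2}(\mathbb R^3)$ [BL]. I do not claim that $r>1$ is optimal.

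### Method

As in [ASY], we use the dispersion of the plate. It gives $(h,h_t)\in L^2_t(C^{2+}\times C^{0+})$, and hence only $u\in L^2_tC^{0+}$. This is nearly a full derivative short of the Lipschitz bound normally used to transport vorticity.

The main new step is in §4. The rough part of the transport field is the time derivative of a field that is two derivatives smoother, and a change of variables removes it. That change of variables is inspired by Zvonkin's transformation [Z] and the paracontrolled ansatz [GIP].

### Conventions and standard facts

$C^\mu$ is the Hölder space, and $\dot H^\sigma$ is the mean-zero subspace of $H^\sigma(\mathbb T^2)$. For dyadic $N$, $f^N$ is a smooth Fourier truncation to frequencies at most $2N$, with multiplier between $0$ and $1$. We put $f_N=f^N-f^{N/2}$. The symbol $\delta$ denotes the difference of an unprimed and a primed object. We use the following classical facts.

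- If $A\in C^{1/2}(\bar S)$ is uniformly elliptic and $\int_SA\nabla\varphi\cdot\nabla\chi=\int_SG\cdot\nabla\chi$ for all smooth $\chi$, then $G\mapsto\nabla\varphi$ is bounded on $L^p$, $1<p<\infty$, and on $C^\mu$, $0<\mu\le1/2$ [T, Ch. 3].
- The Leray projector $\mathbb P$ of $S$, onto divergence-free fields tangent to $\partial S$, is bounded on $L^p$, $H^\sigma$ ($\sigma\ge0$) and $C^\mu$. If $\gamma=\mathbb P\gamma$ and $r\ge1$, then
$$\|\gamma\|_{H^r}\lesssim\|\operatorname{curl}\gamma\|_{H^{r-1}}+\|\gamma\|_{L^2},\qquad \|\gamma\|_{C^{1+\alpha}}\lesssim\|\operatorname{curl}\gamma\|_{C^\alpha}+\|\gamma\|_{L^2}.$$
- In $H^\sigma$ ($\sigma\ge0$) and $C^\mu$, one has $\|fg\|\lesssim\|f\|_\infty\|g\|+\|f\|\|g\|_\infty$. On a torus, Bony's low–high paraproduct $f\prec g$ satisfies, for non-integer $\mu>0$ [BCD, Ch. 2],
$$
\begin{gathered}
\|f\prec g\|_{C^\mu}\lesssim\|f\|_\infty\|g\|_{C^\mu},\qquad\|\partial f\prec g\|_{C^\mu}\lesssim\|f\|_\infty\|g\|_{C^{\mu+1}},\\
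\|fg-f\prec g\|_{C^\mu}\lesssim\|f\|_{C^\mu}\|g\|_\infty.
\end{gathered}\tag{1.6}
$$

## 2. Reduction to a fixed domain

### 2.1. Flattening and elliptic estimates

For large $K$ let $\mathcal O_K=\{h:\min h\ge1/K,\ \|h\|_{H^{5/2}}\le K\}$, a convex set. Constants may depend on $K$. Put

$$
Ef=z\,e^{-\kappa(1-z)|D_x|}f,\qquad\rho=Eh,\qquad\Phi(x,z)=(x,\rho(x,z)),
$$
$$
P=D\Phi,\qquad J=\det P=\rho_z,\qquad A=JP^{-1}P^{-T}.
$$

Positivity of the Poisson kernel gives $J\ge1/K-C\kappa K$ on $\mathcal O_K$. Fix $\kappa$ so that $J\ge1/(2K)$. Then $P^{\pm1}$, $J^{\pm1}$ and $A$ are smooth functions of $\nabla\rho$. They are bounded in $H^2(S)\subset W^{1,6}\cap C^{1/2}$, and $A$ is uniformly elliptic.

For mean-zero $f$ let
$$\mathcal Gf=\nabla\frac{\cosh(z|D_x|)}{|D_x|\sinh|D_x|}f.$$
This field is divergence free, with flux $f$ at $z=1$ and flux $0$ at $z=0$. Both $E$ and $\mathcal G$ map $H^{\sigma-1/2}\to H^\sigma(S)$ for $\sigma\ge0$, and $C^\mu\to C^\mu(\bar S)$. Also

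$$
|\nabla Ef|\lesssim(1-z)^{\mu-1}\|f\|_{C^\mu},\qquad0<\mu<1.\tag{2.1}
$$

Let $\varphi=\mathcal SG$ solve $\int_SA\nabla\varphi\cdot\nabla\chi=\int_SG\cdot\nabla\chi$, normalized to have mean zero at $z=1$. For two surfaces,

$$
\delta\mathcal S=-\mathcal S\,(\delta A)\,\nabla\mathcal S'.\tag{2.2}
$$

**Lemma 2.** Let $h\in\mathcal O_K$ and $0<\mu\le1/2$. The operator $\nabla\mathcal S$ is bounded on $W^{1,p}$ for $1<p\le6$, and

$$
\|\nabla\mathcal SG\|_{C^{1+\mu}}\lesssim\|G\|_{C^{1+\mu}}+\|h\|_{C^{2+\mu}}\|G\|_{C^\mu}.\tag{2.3}
$$

For each integer $k\ge2$ it is bounded on $H^\sigma$, $0\le\sigma\le k$, with norm depending on $\|h\|_{H^{k+1/2}}$.

*Proof.* Horizontal difference quotients give
$$
\partial_j\varphi=\mathcal S(\partial_jG-\partial_jA\,\nabla\varphi),\qquad j=1,2.\tag{2.4}
$$
The equation $\operatorname{div}(A\nabla\varphi)=\operatorname{div}G$ expresses $\varphi_{zz}$ through $\nabla_x\nabla\varphi$, $\nabla G$ and $\nabla A\,\nabla\varphi$. So it suffices to estimate the last product.

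In $L^p$, use $\nabla A\in L^6$, Sobolev embedding for $G$, and the classical estimates. In $C^\mu$, use the algebra property. In $H^1$, use $\nabla A\in H^1$ and $\nabla\varphi\in W^{1,6}$. In $H^{k-1}$ with $k\ge3$, use the algebra property and induction. Interpolation gives the non-integer $\sigma$. ∎

For mean-zero $f$ define

$$
\phi_f=\mathcal S\mathcal Gf,\qquad W_f=(P^{-T}\nabla\phi_f)\circ\Phi^{-1},\qquad\mathcal Nf=\phi_f|_{z=1},\qquad M=I+\mathcal N.
$$

Thus $W_f$ is the potential flow in $\Omega_h$ with flux $f$, and $\mathcal N$ is the Neumann-to-Dirichlet map. We have

$$
\langle\mathcal SG|_{z=1},g\rangle=\int_SG\cdot\nabla\phi_g,\qquad\langle\mathcal Nf,g\rangle=\int_SA\nabla\phi_f\cdot\nabla\phi_g.\tag{2.5}
$$

So $\mathcal N$ is symmetric and $M\ge I$. With constants depending on $\|h\|_{H^{k+1/2}}$,

$$
\mathcal N:\dot H^{\sigma-1/2}\to\dot H^{\sigma+1/2},\qquad M^{\pm1}:\dot H^\sigma\to\dot H^\sigma\qquad(|\sigma|\le k).\tag{2.6}
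$$

The first bound follows from Lemma 2 and duality. The second follows from the $L^2$ bound by iterating $M^{-1}=I-\mathcal NM^{-1}$, and then by duality.

### 2.2. The unknowns

Given $(h,u)$ satisfying (1.2), set

$$
\vartheta=P^Tv,\qquad\gamma=\mathbb P\vartheta,\qquad\zeta=\operatorname{curl}\gamma=JP^{-1}\omega\circ\Phi,\qquad V=P^{-1}(v-\rho_te_3).
$$

The constraints say that $A\vartheta=JP^{-1}v$ is divergence free with boundary fluxes $h_t$ and $0$. Equivalently,

$$
\vartheta=\gamma+\nabla\varphi,\qquad\varphi=\phi_{h_t}-\mathcal S(A\gamma).\tag{2.7}
$$

Moreover $V=J^{-1}(A\vartheta-\rho_te_3)$ is tangent to $\partial S$, and $J_t+\operatorname{div}(JV)=0$.

We therefore use the unconstrained state
$$U=(h,h_t,\gamma)\in\mathcal X^r=H^{r+3/2}\times\dot H^{r-1/2}\times\mathbb PH^r(S),$$
with norm $\|U\|_r$. For $r>1$, Lemma 2 gives

$$
\|v\|_{H^r}+\|V\|_{H^r}\le C\|U\|_r,\qquad\|v\|_{C^\alpha}+\|V\|_{C^\alpha}\lesssim\|h_t\|_{C^\alpha}+\|\gamma\|_{C^\alpha},\tag{2.8}
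$$

where $C$ depends only on $\|h\|_{H^{\lceil r\rceil+1/2}}$.

The differences of $P^{\pm1},J^{\pm1},A$ are $O(\|\delta h\|_{H^{3/2}})$ in $H^1(S)$. By (2.2) and $H^1\subset L^4$, on bounded subsets of $\mathcal X^1$ we get

$$
\|\delta v\|_{L^2}+\|\delta V\|_{L^2}\lesssim\|\delta U\|_0,\qquad\|\delta\gamma\|_{L^2}\lesssim\|\delta v\|_{L^2}+\|\delta h\|_{H^{3/2}}.\tag{2.9}
$$

By (2.2) and Lemma 2, the correspondence $U\leftrightarrow(h,h_t,v)$ is also continuous in both directions at each level $r\ge1$. Finally, $\omega\in C^\alpha$ is equivalent to $\gamma\in C^{1+\alpha}$, with corresponding bounds. It therefore suffices to prove Theorem 1 in terms of $U$.

### 2.3. The reduced equations

For $\xi,W',W\in H^1(\Omega_h)$ put

$$
\mathcal Q(\xi;W',W)=\int_{\Omega_h}(\operatorname{div}\xi)\,W'\cdot W-W'\cdot(W\cdot\nabla)\xi-W\cdot(W'\cdot\nabla)\xi.
$$

Suppose that all three fields are tangent to the bottom, that $W',W$ are divergence free, and that $\operatorname{curl}W=0$. Integration by parts gives the Rellich-type identity

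$$
\begin{aligned}
\mathcal Q(\xi;W',W)={}&\int_{\mathbb T^2}(\xi\cdot\mathbf n)(W'\cdot W)-(W'\cdot\xi)(W\cdot\mathbf n)-(W\cdot\xi)(W'\cdot\mathbf n)\\
&-\int_{\Omega_h}(\operatorname{curl}W'\times\xi)\cdot W .
\end{aligned}\tag{2.10}
$$

Here and below, fields in integrals over $\mathbb T^2$ are evaluated on the top boundary.

**Proposition 3.** Let $(h,u)$ satisfy (1.2) and the bounds in the definition of a solution, with $h(t)\in\mathcal O_K$. Then (1.4) holds if and only if $h_{tt}\in L^\infty_tH^{-3/2}$ and

$$
\gamma_t+\mathbb P(\zeta\times V)=0,\tag{2.11}
$$
$$
Mh_{tt}+\Delta^2h-\nu\Delta h_t=F.\tag{2.12}
$$

Here, with $\bar v=(v_1,v_2)$, traces taken at $z=1$, and the mean removed,

$$
F=-\tfrac12|v|^2-\mathcal N\operatorname{div}_x(h_t\bar v)-\mathcal S\big(JP^{-1}(\omega\times u)\circ\Phi\big).\tag{2.13}
$$

Equation (2.12) is equivalent to $\partial_t(Mh_t)+\Delta^2h-\nu\Delta h_t=F^\sharp$, where

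$$
\begin{gathered}
\langle F^\sharp,g\rangle=\int_{\Omega_h}u\cdot(u\cdot\nabla)W_g+\tfrac12\mathcal Q(\Xi_g;W_{h_t},W_{h_t}),\\
\Xi_g=W_g-(Eg\circ\Phi^{-1})e_3.
\end{gathered}\tag{2.14}
$$

*Proof. Step 1: pulling back.* Put $w=W\circ\Phi$ and $\hat W=JP^{-1}w$. Since $P\in L^\infty_tW^{1,6}$, $P_t\in L^\infty_tL^2$ and $\rho_t\in L^\infty_tL^6$, this is a bijection between test fields on the moving domain and on $S$. It preserves the flux $g$.

Using $J_t+\operatorname{div}(JV)=0$ and the tangency of $V$, we find

$$
\begin{aligned}
\int_{\Omega_h}u\cdot(W_t+u\cdot\nabla W)&=\int_Sv\cdot\partial_t(Jw)-Jw\cdot(V\cdot\nabla v)\\
&=\int_S\vartheta\cdot\hat W_t-(\zeta\times V+\nabla\Theta)\cdot\hat W,
\end{aligned}
$$

where $\Theta=\frac12|v|^2-\rho_tv_3$. The second equality uses $Jw=P\hat W$ and the pointwise identity
$$P^T(V\cdot\nabla v)-v_3\nabla\rho_t=\zeta\times V+\nabla\Theta.$$

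So (1.4) for test fields with $g=0$ is equivalent to (2.11). Write (2.11) as $\gamma_t+\zeta\times V=\nabla\Pi$. The remaining test fields then give, modulo constants,

$$
\partial_t(h_t+\varphi)+\Delta^2h-\nu\Delta h_t=-\Theta-\Pi\quad\text{at }z=1.\tag{2.15}
$$

This is (1.1) with $p\circ\Phi=-\varphi_t-\Theta-\Pi$, up to a function of time.

*Step 2: time derivatives.* Let $\varphi^\circ=-\mathcal S(A\gamma)$ and $\vartheta^\circ=\gamma+\nabla\varphi^\circ$. The field $\vartheta^\circ$ is bounded, and $A_t,\gamma_t\in L^\infty_tL^2$. By (2.2), $\varphi^\circ$ is Lipschitz in time with values in $H^1$, and modulo constants
$$\varphi^\circ_t+\Pi=-\mathcal S\big(A_t\vartheta^\circ-A(\zeta\times V)\big).$$

Likewise $\mathcal N$ is Lipschitz in time as an operator $\dot H^{1/2}\to\dot H^{-1/2}$, and

$$
\langle\mathcal N_tf,g\rangle=-\int_SA_t\nabla\phi_f\cdot\nabla\phi_g.\tag{2.16}
$$

By (2.6), $Mh_t$ is Lipschitz in $H^{-3/2}$ if and only if $h_t$ is. In that case $\partial_t(Mh_t)=Mh_{tt}+\mathcal N_th_t$. Hence (2.15) is equivalent to each of the two forms of the plate equation, with $F^\sharp=F+\mathcal N_th_t$ and

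$$
\langle F,g\rangle=-\int_{\mathbb T^2}\Theta g+\int_S\big(A_t\vartheta-A(\zeta\times V)\big)\cdot\nabla\phi_g.
$$

*Step 3: the forcing terms.* Let $\xi=(\rho_t\circ\Phi^{-1})e_3$. Then
$$A_t=JP^{-1}\big[(\operatorname{div}\xi)I-D\xi-D\xi^T\big]\!\circ\!\Phi\;P^{-T}.$$
So the last integral equals $\mathcal Q(\xi;u,W_g)-\int_{\Omega_h}(\omega\times(u-\xi))\cdot W_g$. By (2.10),

$$
\langle F,g\rangle=\int_{\mathbb T^2}\Big(-\tfrac12|u|^2g+h_t(u-h_te_3)\cdot W_g\Big)-\int_{\Omega_h}(\omega\times u)\cdot W_g.
$$

On the top, $(u-h_te_3)\cdot W_g=\bar v\cdot\nabla_x\mathcal Ng$. This gives (2.13).

Inserting $\omega\times u=u\cdot\nabla u-\nabla|u|^2/2$ instead gives
$$\langle F,g\rangle=\int_{\Omega_h}u\cdot(u\cdot\nabla)W_g-\int_{\mathbb T^2}h_t^2(W_g)_3.$$
By (2.16) and (2.10),
$$\langle\mathcal N_th_t,g\rangle=-\mathcal Q(\xi;W_{h_t},W_g)=\int_{\mathbb T^2}h_t^2(W_g)_3-h_tW_{h_t}\cdot\Xi_g.$$
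Since $\Xi_g\cdot\mathbf n=0$, (2.10) also gives $\mathcal Q(\Xi_g;W_{h_t},W_{h_t})=-2\int h_tW_{h_t}\cdot\Xi_g$. This proves (2.14). ∎

Formula (2.13), the product and trace estimates, Lemma 2, (2.6) and (2.8) give, for $r>1$,

$$
\|F\|_{H^{r-1/2}}\le C\big(\|h_t\|_{C^\alpha}+\|\gamma\|_{C^{1+\alpha}}\big)\|U\|_r,\tag{2.17}
$$

with $C$ depending only on $\|h\|_{H^{\lceil r\rceil+1/2}}$. Since $H^{1/2}(\mathbb T^2)\subset L^4$, we also have

$$
\|F\|_{L^2}\lesssim\big(\|U\|_1+\|\gamma\|_{C^1}\big)^2.\tag{2.18}
$$

## 3. Estimates for the plate

Let $\mathcal H^\sigma=\dot H^{\sigma+2}\times\dot H^\sigma$ and $\mathcal C^\mu=C^{2+\mu}\times C^\mu$. Define
$$\mathcal A(\eta,m)=(m,-\Delta^2\eta+\nu\Delta m).$$
This is an isomorphism $\mathcal H^{\sigma+2}\to\mathcal H^\sigma$. From now on $T\le1$, and all constants are uniform in $\nu\in[0,1]$.

We use the short-time Strichartz estimate of Burq, Gérard and Tzvetkov [BGT, §2]. If $2<q<\infty$ and $1/p+1/q=1/2$, then

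$$
\|e^{\pm it\Delta}g_N\|_{L^q(0,1/N;\,L^p(\mathbb T^2))}\lesssim\|g_N\|_{L^2}.\tag{3.1}
$$

**Lemma 4.** Let $0<\mu<\sigma-1/2$ with $\mu\notin\mathbb N$. There is $q>2$ such that $\mathbf y_t=\mathcal A\mathbf y+f+\tilde f$ implies

$$
\|\mathbf y\|_{L^q_t\mathcal C^\mu}\lesssim\|\mathbf y\|_{L^\infty_t\mathcal H^\sigma}+\|f\|_{L^1_t\mathcal H^\sigma}+\|\tilde f\|_{L^\infty_t\mathcal H^{\sigma-1}}.
$$

*Proof.* Call the right side $\Lambda$. In the variables $y=(-\Delta\eta,m)$, the operator $\mathcal A$ is $\Delta$ times a constant matrix with eigenvalues $\nu/2\pm i\sqrt{1-\nu^2/4}$. This matrix is uniformly diagonalizable, and $e^{t\nu\Delta/2}$ is a contraction on $L^p$. So (3.1) holds for the corresponding semigroup.

On an interval $I$ of length at most $1/N$, Duhamel's formula and Bernstein's inequality give
$$\|y_N\|_{L^q(I;L^\infty)}\lesssim N^{1-2/q-\sigma}\Lambda.$$
Summing $q$-th powers over at most $N$ such intervals gives $\|y_N\|_{L^q_tL^\infty}\lesssim N^{1-1/q-\sigma}\Lambda$. Choose $q>2$ with $1-1/q<\sigma-\mu$, and sum over $N$. ∎

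**Lemma 5.** Suppose that $h(t)\in\mathcal O_K$ and $\int_0^T\|h_t\|_{C^\alpha}\le1$. Let $k\ge2$ be an integer with $h\in L^\infty_tH^{k+1/2}$, and let $0\le\sigma\le k$. For $\mathbf y(0)\in\mathcal H^\sigma$ and $f\in L^1_t\mathcal H^\sigma$, the system

$$
\eta_t=m+f_1,\qquad m_t=M^{-1}(-\Delta^2\eta+\nu\Delta m)+f_2\tag{3.2}
$$

has a unique solution $\mathbf y=(\eta,m)\in L^\infty_t\mathcal H^0$. On each interval $[0,t]$,

$$
\|\mathbf y\|_{L^\infty\mathcal H^\sigma}\le C\big(\|\mathbf y(0)\|_{\mathcal H^\sigma}+\|f\|_{L^1\mathcal H^\sigma}\big).
$$

The constant depends only on $K$ and $\|h\|_{L^\infty_tH^{k+1/2}}$. For $\mu,q$ as in Lemma 4, the same bound holds for $\|\mathbf y\|_{L^q\mathcal C^\mu}$.

*Proof. Step 1: the operator $M_t$.* If $g\in L^2$, then $\nabla\phi_g\in H^{1/2}(S)\subset L^p_zL^2_x$ for every $p<\infty$. By (2.1), $|A_t|\lesssim(1-z)^{\alpha-1}\|h_t\|_{C^\alpha}$. So (2.16) and Hölder's inequality in $z$ give
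$$\|M_t\|_{L^2\to L^2}\lesssim\|h_t\|_{C^\alpha}.$$

*Step 2: $0\le\sigma\le2$.* Let $f=0$, and put
$$e_0=\langle Mm,m\rangle+\|\Delta\eta\|_{L^2}^2,\qquad e_2=\langle Mm_t,m_t\rangle+\|\Delta m\|_{L^2}^2.$$
By the equation, $e_j\simeq\|\mathbf y\|^2_{\mathcal H^j}$. Using (3.2) and $\partial_t(Mm_t)=-\Delta^2m+\nu\Delta m_t$, we get

$$
\dot e_0=\langle M_tm,m\rangle-2\nu\|\nabla m\|_{L^2}^2,\qquad\dot e_2=-\langle M_tm_t,m_t\rangle-2\nu\|\nabla m_t\|_{L^2}^2.
$$

Both identities hold for the Galerkin systems obtained by compressing $M$ to finitely many Fourier modes. Step 1, Gronwall's inequality and a weak limit give solutions bounded in $\mathcal H^2$.

The first identity is valid for every solution in $L^\infty_t\mathcal H^2$. Such solutions are therefore unique, and the propagator extends boundedly to $\mathcal H^0$. Interpolation and Duhamel's formula give existence and the estimate for $0\le\sigma\le2$.

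*Step 3: uniqueness in $L^\infty_t\mathcal H^0$.* Suppose that the data and $f$ vanish. Then $\mathcal A^{-1}(\eta,Mm)$ lies in $L^\infty_t\mathcal H^2$ and solves (3.2) with forcing $(-\Delta^{-2}M_tm,0)$. Step 2 gives
$$\|m(t)\|_{L^2}\lesssim\int_0^t\|h_t\|_{C^\alpha}\|m\|_{L^2}.$$
So $m=0$, and then $\eta=0$.

*Step 4: $2<\sigma\le k$.* We use Kato's commutator method. Assume the result for $\sigma-1$. The derivatives $\mathbf y_j=\partial_j\mathbf y\in L^\infty_t\mathcal H^0$ solve (3.2) with forcing
$$\partial_jf+\big(0,-M^{-1}[\partial_j,\mathcal N]M^{-1}(-\Delta^2\eta+\nu\Delta m)\big).$$
The commutator is symmetric, and by (2.4) it equals $g\mapsto-\mathcal S(\partial_jA\nabla\phi_g)|_{z=1}$. Since $k\ge3$, Lemma 2 and duality show that it maps $\dot H^{\tau-1/2}\to\dot H^{\tau+1/2}$ for $|\tau|\le k-1$.

Substitute $\mathbf y=\sum_j\Delta^{-1}\partial_j\mathbf y_j$. The extra forcing becomes a bounded linear operator of $(\mathbf y_1,\mathbf y_2)$, both on $(\mathcal H^0)^2$ and on $(\mathcal H^{\sigma-1})^2$. Picard iteration solves this closed system in the latter space, with the required bound. By uniqueness in the former, the solution is $(\partial_1\mathbf y,\partial_2\mathbf y)$.

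*Step 5: the Strichartz bound.* Apply Lemma 4 with $\tilde f=(0,-\mathcal NM^{-1}(-\Delta^2\eta+\nu\Delta m))$, and use (2.6). ∎

Fix $\beta\in(\alpha,r_0-1)$. From now on, $q>2$ is the exponent of Lemma 4 for $\sigma=r_0-1/2$ and $\mu=\beta$. Put
$$a(t)=1+\|h(t)\|_{C^{2+\beta}}+\|h_t(t)\|_{C^\beta}.$$
A path $U=(h,\partial_th,\gamma)\in C([0,T];\mathcal X^0)$, not necessarily a solution, is *$R$-controlled* if $h(t)\in\mathcal O_{K/2}$ for all $t$ and

$$
\|U\|_{L^\infty_t\mathcal X^{r_0}}+\|\gamma\|_{L^\infty_tC^{1+\alpha}}+\|a\|_{L^q_t}\le R.\tag{3.3}
$$

For such a path, $\int_0^Ta^2\le R^2T^{1-2/q}$.

**Corollary 6.** A solution with $h(t)\in\mathcal O_{K/2}$ is $R$-controlled, where $R$ depends only on the first two norms in (3.3).

*Proof.* By (2.12), (2.18) and (2.6), $h_{tt}$ is bounded in $H^{r_0-5/2}$. Since $r_0\le3/2$, $F-\mathcal Nh_{tt}$ is bounded in $H^{r_0-3/2}$. Apply Lemma 4 with $\tilde f=(0,F-\mathcal Nh_{tt})$. Continuity in $\mathcal X^0$ follows from the bounds on $h_{tt}$ and $\gamma_t$, by interpolation. ∎

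## 4. The flow of the non-Lipschitz field $V$

### 4.1. The rough part of $V$ is a time derivative

**Lemma 7.** Let $U$ be $R$-controlled and let $\varepsilon_1>0$. Then $V=Z_t+b$, where, with $C=C(K,R,\varepsilon_1)$,

$$
\begin{gathered}
\|Z\|_{C^{1+\alpha}}\le\varepsilon_1,\qquad\|b\|_{C^{1+\alpha}}\le Ca^2,\\
\|Z\|_{C^{2+\alpha}}+\|Z_t\|_{C^\alpha}+\|b\|_{C^\alpha}\le Ca.
\end{gathered}
$$

*Proof.* By (2.7), $V=\mathcal V(h)h_t+V^\circ$, where
$$\mathcal V(h)f=J^{-1}\big(A\nabla\phi_f-(Ef)e_3\big),\qquad V^\circ=J^{-1}A\big(\gamma-\nabla\mathcal S(A\gamma)\big).$$
By (2.3), $\|V^\circ\|_{C^{1+\alpha}}\lesssim Ra$.

*Estimates at one frequency.* Put $\epsilon=(\beta-\alpha)/3$ and
$$|G|_N=\sum_{j=0}^3N^{-j}\|\nabla^jG\|_{C^\epsilon(\bar S)}.$$
These are algebra norms, uniformly in $N$. By interpolation, $\|G\|_{C^\mu}\lesssim N^\mu|G|_N$ for $0<\mu<3$.

Let $\ell\in\mathcal O_K$, $\dot\ell$ and $f$ have frequencies at most $2N$, with $f$ of mean zero. Bernstein's inequality gives
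$$|\nabla E\ell|_N\lesssim1,\qquad|\nabla E\dot\ell|_N\lesssim N^{1+\epsilon}\|\dot\ell\|_\infty,\qquad|Ef|_N+|\mathcal Gf|_N\lesssim N^\epsilon\|f\|_\infty.$$

So the coefficients associated with $\ell$ are bounded in $|\cdot|_N$. The corresponding operator $\nabla\mathcal S$ is also bounded in $|\cdot|_N$, uniformly in $N$. To see this, start from the $C^\epsilon$ estimate and apply (2.4) and the equation for $\varphi_{zz}$ three times. Each derivative falling on $A$ or on the source costs one factor $N$.

Let $\mathcal V'(\ell)[\dot\ell]$ be the derivative of $\mathcal V$ with respect to the surface, computed from (2.2). We conclude that

$$
|\mathcal V(\ell)f|_N\lesssim N^\epsilon\|f\|_\infty,\qquad|\mathcal V'(\ell)[\dot\ell]f|_N\lesssim N^{1+2\epsilon}\|\dot\ell\|_\infty\|f\|_\infty.\tag{4.1}
$$

*Telescoping.* For $N\ge N_0(K)$ we have $h^N\in\mathcal O_K$. For $N>N_0$ define

$$
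\begin{aligned}
Z_{(N)}&=\mathcal V(h^N)h_N,\\
b_{(N)}&=\big(\mathcal V(h^N)-\mathcal V(h^{N/2})\big)h_t^{N/2}-\mathcal V'(h^N)[h_t^N]h_N.
\end{aligned}
$$

Then

$$
\mathcal V(h^N)h_t^N-\mathcal V(h^{N/2})h_t^{N/2}=\partial_tZ_{(N)}+b_{(N)}.\tag{4.2}
$$

We have $\|h_t^N\|_\infty\lesssim a$ and $\|\partial_th_N\|_\infty\lesssim N^{-\beta}a$. So (4.1) and the convexity of $\mathcal O_K$ give

$$
\begin{gathered}
|Z_{(N)}|_N\lesssim N^\epsilon\|h_N\|_\infty,\qquad|b_{(N)}|_N\lesssim N^{1+2\epsilon}a\|h_N\|_\infty,\\
|\partial_tZ_{(N)}|_N\lesssim N^{\epsilon-\beta}a+N^{1+2\epsilon}a\|h_N\|_\infty.
\end{gathered}
$$

Now use $\|h_N\|_\infty\lesssim\min(N^{-3/2},N^{-2-\beta}a)$ and $\alpha+3\epsilon=\beta<1/2$. This yields

$$
\begin{gathered}
\|Z_{(N)}\|_{C^{1+\alpha}}\lesssim N^{-\epsilon},\qquad\|b_{(N)}\|_{C^{1+\alpha}}\lesssim N^{-\epsilon}a^2,\\
\|Z_{(N)}\|_{C^{2+\alpha}}+\|\partial_tZ_{(N)}\|_{C^\alpha}+\|b_{(N)}\|_{C^\alpha}\lesssim N^{-\epsilon}a.
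\end{gathered}
$$

For almost every $t$, $\mathcal V(h^N)h_t^N\to\mathcal V(h)h_t$ in $C^\alpha$. Summing (4.2), we may take
$$Z=\sum_{N>N_0}Z_{(N)},\qquad b=V^\circ+\mathcal V(h^{N_0})h_t^{N_0}+\sum_{N>N_0}b_{(N)},$$
with $N_0$ large in terms of $\varepsilon_1$. ∎

### 4.2. Removing the time derivative

Let $\mathbb T_*=\mathbb T^2\times(\mathbb R/4\mathbb Z)$, which contains $\bar S$.

**Lemma 8.** There is $\varepsilon_0=\varepsilon_0(\alpha)>0$ with the following property. Suppose that $V=Z_t+b$ on $[0,T]\times\mathbb T_*$, and that for some function $\tilde a(t)$ with $\int_0^T\tilde a^2\le\varepsilon_0$,

$$
\begin{gathered}
\|Z\|_{C^{1+\alpha}}\le\varepsilon_0,\qquad\|b\|_{C^{1+\alpha}}\le\tilde a^2,\\
\|Z\|_{C^{2+\alpha}}+\|Z_t\|_{C^\alpha}+\|b\|_{C^\alpha}\le\tilde a.
\end{gathered}
$$

Then $V$ has unique trajectories. Its flow $X_{t,\tau}$ from time $\tau$ to time $t$ satisfies $\|X_{t,\tau}-\mathrm{id}\|_{C^{1+\alpha}}\le1$. Every absolutely continuous curve $y$ satisfies

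$$
|y(t)-X_{t,\tau}(y(\tau))|\le C\Big|\int_\tau^t|\dot y-V(t',y)|\,dt'\Big|.\tag{4.3}
$$

*Proof.* At each time, solve the linear equation

$$
\psi=-Z-\sum_j\partial_j\psi\prec Z_j.\tag{4.4}
$$

By (1.6), the operator $\psi\mapsto\sum_j\partial_j\psi\prec Z_j$ has norm $O(\varepsilon_0)$ on $C^{1+\alpha}$ and on $C^\alpha$. So (4.4) has a unique solution, and $\|\psi\|_{C^{1+\alpha}}\lesssim\varepsilon_0$. The equation then gives $\|\psi\|_{C^{2+\alpha}}\lesssim\tilde a$.

Subtracting the equations at two times gives $\|\psi(t)-\psi(t')\|_{C^\alpha}\lesssim\|Z(t)-Z(t')\|_{C^\alpha}$. Hence $\|\psi_t\|_{C^\alpha}\lesssim\tilde a$.

For small $\varepsilon_0$, the map $\Psi=\mathrm{id}+\psi$ is a diffeomorphism. Differentiating (4.4) in time, we obtain

$$
\begin{aligned}
(\partial_t+V\cdot\nabla)\Psi={}&b+b\cdot\nabla\psi-\sum_j\partial_j\psi_t\prec Z_j\\
&+\sum_j\big(\partial_j\psi\,\partial_tZ_j-\partial_j\psi\prec\partial_tZ_j\big).
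\end{aligned}
$$

By (1.6), the $C^{1+\alpha}$ norm of the right side is at most a constant times
$$\|b\|_{C^{1+\alpha}}+(\|b\|_\infty+\|Z_t\|_\infty)\|\psi\|_{C^{2+\alpha}}+\|\psi_t\|_\infty\|Z\|_{C^{2+\alpha}}\lesssim\tilde a^2.$$
So $B=[(\partial_t+V\cdot\nabla)\Psi]\circ\Psi^{-1}$ satisfies $\|B\|_{L^1_tC^{1+\alpha}}\lesssim\varepsilon_0$. It has a classical flow $X^B$, within $O(\varepsilon_0)$ of the identity in $C^{1+\alpha}$.

The matrix $D\Psi$ is jointly continuous, and $\Psi_t\in L^1_tC^0$. So for every absolutely continuous curve,
$$\frac d{dt}\Psi(t,y)=B\big(t,\Psi(t,y)\big)+D\Psi(t,y)\big(\dot y-V(t,y)\big).$$
Trajectories of $V$ exist by Carathéodory's theorem, and $\Psi$ maps them to trajectories of $B$. They are therefore unique, and
$$X_{t,\tau}=\Psi(t)^{-1}\circ X^B_{t,\tau}\circ\Psi(\tau).$$
This gives the $C^{1+\alpha}$ bound. Gronwall's inequality gives (4.3). ∎

Fix a linear extension operator from $S$ to $\mathbb T_*$ that is bounded on all $H^\sigma$, $\sigma\ge0$, and all Hölder spaces. We use the same letter for a field and its extension.

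By Lemma 7 there is $T_1(K,R)>0$ such that Lemma 8 applies to the field $V$ of every $R$-controlled path with $T\le T_1$. The truncations $f\mapsto f^N$ are uniformly bounded on Hölder spaces, so we may arrange that it also applies to every $V^N$. We also arrange that $\int_0^{T}\|h_t\|_{C^\alpha}\le1$.

Since $V$ is tangent to $\partial S$, each boundary point lies on a trajectory contained in $\partial S$. By uniqueness, the flow of $V$ preserves $\bar S$.

### 4.3. Transport of vorticity

Write $Y^*\gamma=DY^T\,\gamma\circ Y$. We use Weber's formula, as in Constantin's Eulerian–Lagrangian approach [C].

**Lemma 9.** Let $U$ be $R$-controlled with $T\le T_1$, and let $\gamma_0=\mathbb P\gamma_0\in C^{1+\alpha}$. Put
$$Y=X_{0,t},\qquad\tilde\gamma(t)=\mathbb P(Y^*\gamma_0).$$

**(i)** $\|\tilde\gamma\|_{C^{1+\alpha}}\le C_\alpha\|\gamma_0\|_{C^{1+\alpha}}$. Moreover $\tilde\gamma$ is the only solution in $L^\infty_tC^{1+\alpha}$ of
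$$\tilde\gamma_t+\mathbb P(\operatorname{curl}\tilde\gamma\times V)=0,\qquad\tilde\gamma(0)=\gamma_0.$$

**(ii)** For two such pairs $(U,\gamma_0)$ and $(U',\gamma_0')$,
$$\|\delta\tilde\gamma(t)\|_{L^2(S)}\le C\Big(\|\delta\gamma_0\|_{L^2(S)}+\int_0^t\|\delta V\|_{L^2(S)}\Big).$$

**(iii)** If $1<r<2+\alpha$, then
$$\|\tilde\gamma(t)\|_{H^r}\le C\Big(\|\gamma_0\|_{H^r}+\int_0^t\|V\|_{H^r}\Big).$$

The constants in (ii) and (iii) depend only on the exponents and on the $C^{1+\alpha}$ norms of $\gamma_0,\gamma_0'$. If $V\in L^1_tC^1$, then (iii) holds for every $r>1$, with $C$ depending also on $\|V\|_{L^1_tC^1}$.

*Proof.* (i) Approximating $Y$ in $C^1$ shows that, on $\mathbb T_*$,

$$
\tilde\zeta:=\operatorname{curl}(Y^*\gamma_0)=\operatorname{adj}(DY)\,\zeta_0\circ Y,\qquad\zeta_0=\operatorname{curl}\gamma_0.\tag{4.5}
$$

The Hölder bound follows from Lemma 8 and the div–curl estimate.

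Let a field $\gamma$ and a family of maps $X$ be continuous in time with values in $C^1$, with time derivatives in $L^1_tC^0$. Then

$$
\partial_t(X^*\gamma)=DX^T\big[\gamma_t\circ X+(\operatorname{curl}\gamma)\circ X\times\partial_tX\big]+\nabla\big(\gamma\circ X\cdot\partial_tX\big)\tag{4.6}
$$

in distributions. This is a direct computation for smooth objects, and it passes to the limit.

We also have $Y_t=-DY\,V$. Indeed, this holds for the flows of $V^N$, and these converge in $C^1$ by (4.3) and their uniform $C^{1+\alpha}$ bound. So (4.6), applied to $Y$ and $\gamma_0$, shows that $\partial_t(Y^*\gamma_0)+\tilde\zeta\times V$ is a gradient. Applying $\mathbb P$ gives the equation.

Conversely, let $\gamma$ be any solution. Then $\gamma_t+\operatorname{curl}\gamma\times V=\nabla\Pi$ with $\Pi\in L^1_tC^{1+\alpha}$. By (4.6), $X_{t,0}^*\gamma(t)-\gamma_0$ is the gradient of a $C^1$ function. Pulling back by $Y$ and applying $\mathbb P$ gives $\gamma=\tilde\gamma$.

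(ii) We have

$$
\begin{aligned}
Y^*\gamma_0-Y'^*\gamma_0'={}&DY^T(\gamma_0\circ Y-\gamma_0'\circ Y')-D(\gamma_0'\circ Y')^T\delta Y\\
&+\nabla(\gamma_0'\circ Y'\cdot\delta Y).
\end{aligned}
$$

By (4.3), $|\delta Y|\lesssim\int_0^t|\delta V(\tau)|\circ X'_{\tau,t}\,d\tau$. The flows are uniformly bi-Lipschitz and preserve $S$, and $\mathbb P$ annihilates the gradient. This proves (ii).

The same argument on $\mathbb T_*$ applies to any two fields as in Lemma 8, and gives

$$
\|\delta\tilde\zeta(t)\|_{H^{-1}(\mathbb T_*)}\lesssim\|\delta\gamma_0\|_{L^2(\mathbb T_*)}+\int_0^t\|\delta V\|_{L^2(\mathbb T_*)}.\tag{4.7}
$$

(iii) We work on $\mathbb T_*$. Choose $s>r$, with $2<s<2+\alpha$ in the first case and $s$ an integer in the case $V\in L^1_tC^1$. For spatially smooth $V$ and $\gamma_0$, we claim that

$$
\|\tilde\zeta(t)\|_{H^{s-1}}\le C\Big(\|\gamma_0\|_{H^s}+\int_0^t\|V\|_{H^s}\Big).\tag{4.8}
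$$

In the first case, variation of constants in the twice differentiated flow equation gives

$$
D^2Y=-\int_0^t\big[DX_{0,\tau}\,D^2V(\tau)\big]\circ X_{\tau,t}\;(DX_{\tau,t},DX_{\tau,t})\,d\tau.
$$

Since $0<s-2<\alpha$, multiplication by $C^\alpha$ functions and bi-Lipschitz changes of variable are bounded on $H^{s-2}$. So $\|D^2Y\|_{H^{s-2}}\lesssim\int_0^t\|V\|_{H^s}$. Differentiating (4.5) once now gives (4.8).

In the second case, $\tilde\zeta_t+V\cdot\nabla\tilde\zeta=\tilde\zeta\cdot\nabla V-\tilde\zeta\operatorname{div}V$. The standard energy estimate with Moser's inequalities gives
$$\tfrac d{dt}\|\tilde\zeta\|_{H^{s-1}}\lesssim\|\nabla V\|_\infty\|\tilde\zeta\|_{H^{s-1}}+\|\tilde\zeta\|_\infty\|V\|_{H^s},$$
and (4.8) follows.

For general $V$ and $\gamma_0$, let $\tilde\zeta^{(N)}$ be built from $V^N$ and $\gamma_0^N$. Put
$$c_N(f)=N^r\|f-f^N\|_{L^2}+N^{r-s}\|f^N\|_{H^s}.$$
Since $0<r<s$, we have $\|c_N(f)\|_{\ell^2}\lesssim\|f\|_{H^r}$. By (4.7) and (4.8),

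$$
\begin{aligned}
N^{r-1}\|\tilde\zeta_N\|_{L^2}&\lesssim N^r\|\tilde\zeta-\tilde\zeta^{(N)}\|_{H^{-1}}+N^{r-s}\|\tilde\zeta^{(N)}\|_{H^{s-1}}\\
&\lesssim c_N(\gamma_0)+\int_0^tc_N(V).
\end{aligned}
$$

Take the $\ell^2$ norm and apply the div–curl estimate. ∎

## 5. Stability and uniqueness

**Proposition 10.** Two $R$-controlled solutions satisfy
$$\sup_t\|\delta U(t)\|_0\le C(K,R)\|\delta U(0)\|_0.$$

*Proof.* By iteration, we may assume that $T$ is small in terms of $K$ and $R$. Let $a$ be the sum of the two control functions. Put $p=3/(r_0-1)$, fix $\mu\in(1-1/p,1)$, and set
$$\mathcal D=\sup_t\|\delta U\|_0+\|\delta h\|_{L^2_tC^\mu}<\infty.$$

*The vorticity.* By (2.11) and Lemma 9(i), both $\gamma$ and $\gamma'$ are given by Weber's formula. Lemma 9(ii) and (2.9) give
$$\|\delta\gamma(t)\|_{L^2}\lesssim\|\delta U(0)\|_0+T\mathcal D.$$

*The plate.* Put
$$\mathbf y=\mathcal A^{-1}\Big(\delta h-\int\delta h,\ Mh_t-M'h_t'\Big).$$
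Its second component is $\delta h-\int\delta h$, and the mean $\int\delta h$ is constant in time. We have $Mh_t-M'h_t'=M\delta h_t+(\delta\mathcal N)h_t'$. So the conservative form of the plate equation shows that $\mathbf y$ solves (3.2) with
$$f_1=-\Delta^{-2}\delta F^\sharp,\qquad f_2=-M^{-1}(\delta\mathcal N)h_t'.$$
By (2.2), $\|(\delta\mathcal N)h_t'\|_{H^{1/2}}\lesssim\|\delta h\|_{H^{3/2}}$. Hence
$$\|\mathbf y\|_{\mathcal H^{3/2}}+\Big|\int\delta h\Big|\simeq\|\delta h\|_{H^{3/2}}+\|\delta h_t\|_{H^{-1/2}}.$$

*Estimate of $f_2$.* Let $\phi'=\mathcal S'\mathcal Gh_t'$. We have $\|\nabla\phi'\|_\infty\lesssim a$, and $\nabla^2\phi'$ is bounded in $H^{r_0-1}\subset L^{2p/(p-2)}$. Also $\|\delta A\|_{L^p}\lesssim\|\delta h\|_{C^\mu}$ by (2.1). Therefore
$$\|f_2\|_{H^{3/2}}\lesssim\|\delta A\,\nabla\phi'\|_{H^1}\lesssim a\|\delta h\|_{H^{3/2}}+\|\delta h\|_{C^\mu}.$$

*Estimate of $f_1$.* Let $g\in\dot H^{1/2}$ have norm one. After pulling back to $S$, (2.14) is a finite linear combination of integrals $\int_Sw_iw_jL$. Here $w$ is $v$ or $W_{h_t}\circ\Phi$, and $L$ is an entry of
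$$J\,D(P^{-T}\nabla\phi_g)\,P^{-1}\qquad\text{or}\qquad JP^{-T}\nabla Eg.$$
By (2.8) and (2.9), used also with $\gamma=0$,
$$\|w\|_{L^6}\lesssim1,\qquad\|w\|_\infty\lesssim a,\qquad\|\delta w\|_{L^2}\lesssim\|\delta U\|_0.$$

Lemma 2 gives $\|L\|_{L^2}\lesssim1$. A product of two $H^1(S)$ functions lies in $W^{1,3/2}$. So (2.2) and Lemma 2 give $\|\nabla\delta\phi_g\|_{W^{1,3/2}}\lesssim\|\delta h\|_{H^{3/2}}$. Together with the $H^1$ bounds on the differences of the coefficients, this yields $\|\delta L\|_{L^{3/2}}\lesssim\|\delta h\|_{H^{3/2}}$. By Hölder's inequality,
$$\|f_1\|_{H^{7/2}}\simeq\|\delta F^\sharp\|_{H^{-1/2}}\lesssim a\|\delta U\|_0.$$

*Conclusion.* We have shown $\|f\|_{L^1_t\mathcal H^{3/2}}\lesssim T^{1/2}\mathcal D$. Apply Lemma 5 with $\sigma=3/2$ and $k=2$. Its Strichartz bound is available because $\mu<1$. We get
$$\mathcal D\lesssim\|\delta U(0)\|_0+T^{1/2}\mathcal D,$$
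and the last term can be absorbed. ∎

**Proof of Theorem 1(b).** Given two solutions, choose $\alpha$ and $r_0$ small enough and $K$ large enough for both. Apply Corollary 6 and Proposition 10 on successive time intervals. ∎

## 6. Existence and persistence of regularity

Call $r_0<r_1<\dots<r_n$ a *ladder* if, for each $j\ge1$:

- $\lceil r_j\rceil\le r_{j-1}+1$;
- $r_j<2+\alpha$ whenever $r_{j-1}\le2$.

Every $r\ge r_0$ is the top of a ladder: truncate the sequence $r_0,\,2,\,2+\alpha/2,\,3,\,4,\dots$ at $r$. Every ladder can be extended by a sufficiently small step.

**Proposition 11.** Let $U_0=(h_0,h_1,\gamma_0)$ satisfy $h_0\in\mathcal O_{K/4}$ and $\|U_0\|_{r_0}+\|\gamma_0\|_{C^{1+\alpha}}\le R$. There are $R_0$ and $T>0$, depending only on $K$ and $R$, and an $R_0$-controlled solution on $[0,T]$ with datum $U_0$.

If also $U_0\in\mathcal X^{r_n}$ for a ladder with $n\ge1$, then

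$$
\sup_{[0,T]}\|U\|_{r_n}\le C\big(K,R,\|U_0\|_{r_{n-1}}\big)\big(1+\|U_0\|_{r_n}\big).\tag{6.1}
$$

*Proof.* Given an $R_0$-controlled path $U$ with $T\le T_1(K,R_0)$, form $M$, $F$ and $V$ from $U$. Define $\tilde U=(\tilde h,\tilde h_t,\tilde\gamma)$ by

$$
\begin{gathered}
M\tilde h_{tt}+\Delta^2\tilde h-\nu\Delta\tilde h_t=F,\qquad(\tilde h,\tilde h_t)(0)=(h_0,h_1),\\
\tilde\gamma(t)=\mathbb P(X_{0,t}^*\gamma_0).
\end{gathered}
$$

By Proposition 3 and Lemma 9(i), a fixed point of $U\mapsto\tilde U$ is a solution.

*The base level.* Apply Lemma 5 with $k=2$, Lemma 9(i) and (iii), (2.8) and (2.17). The left side of (3.3) for $\tilde U$ is at most
$$C_*(K,R)+C(K,R,R_0)\int_0^Ta.$$
Take $R_0=2C_*$, with $C_*\ge2$, and then take $T$ small.

The difference $\tilde h(t)-h_0$ is $O(T)$ in $H^{1/2}$ and bounded in $H^{r_0+3/2}$. By interpolation it is small in $H^{5/2}$, so $\tilde h(t)\in\mathcal O_{K/2}$ for small $T$. Thus $\tilde U$ is $R_0$-controlled. The time $T$ is now fixed.

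*Higher levels.* We impose successively the conditions

$$
\|U(t)\|_{r_j}\le R_je^{\lambda_jt},\qquad j=1,\dots,n.\tag{6.2}
$$

If $j_*$ is the first index with $r_{j_*}>2$, then immediately after step $j_*$ we also impose

$$
\|h_t\|_{L^2_tC^{1+\mu_*}}\le R_*,\qquad\mu_*=(r_{j_*}-2)/2<\alpha.\tag{6.3}
$$

Suppose the constants have been chosen through step $j-1$. The first ladder condition bounds $h$ in $H^{\lceil r_j\rceil+1/2}$. If $j>j_*$, then (6.3) and (2.3) bound $V$ in $L^1_tC^1$. Otherwise $r_j<2+\alpha$. In either case Lemmas 5 and 9(iii), with (2.8) and (2.17), give
$$\|\tilde U(t)\|_{r_j}\le C_j\|U_0\|_{r_j}+C_j\int_0^ta\,\|U\|_{r_j},$$
where $C_j\ge1$ depends only on constants already chosen.

Now $\int_0^tae^{\lambda\tau}d\tau\le R_0\lambda^{-1/2}e^{\lambda t}$. So (6.2) is preserved if
$$R_j=2C_j(1+\|U_0\|_{r_j}),\qquad\lambda_j=(2C_jR_0)^2.$$
At $j=j_*$, the Strichartz part of Lemma 5 bounds $\|\tilde h_t\|_{L^2_tC^{1+\mu_*}}$ by constants already chosen. Take this bound as $R_*$.

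*The fixed point.* Let $\mathcal K$ be the set of $R_0$-controlled paths satisfying (6.2), and (6.3) where applicable. It is a closed convex subset of $C([0,T];\mathcal X^0)$. It contains the constant path $(1,0,0)$, and it is mapped into itself.

The image is bounded in $L^\infty_t\mathcal X^{r_0}$, with $\tilde h_{tt}$ bounded in $H^{-3/2}$ and $\tilde\gamma_t$ bounded in $L^2$. By the Arzelà–Ascoli theorem, it is relatively compact.

To check continuity, let $U_i\to U$ in $\mathcal K$. By interpolation, the convergence holds in $C_t\mathcal X^1$. Then, uniformly in time, $V_i\to V$ and $F_i\to F$ in $L^2$, and $M_i^{-1}\to M^{-1}$ in operator norm on $\dot H^{-2}$. Lemma 9(ii) gives $\tilde\gamma_i\to\tilde\gamma$. Every limit point of $\tilde h_i$ solves the limiting linear equation, and so equals $\tilde h$ by Lemma 5.

Schauder's theorem now gives a fixed point. It satisfies (6.1) by (6.2). By uniqueness, it does not depend on the ladder. ∎

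## 7. End of the proof of Theorem 1

Choose $K$ so that $h_0\in\mathcal O_{K/8}$ for all data of size at most $R$. Regularize the data by
$$U_0^N=\big(h_0^N,\ h_1^N,\ \mathbb P(\gamma_0^N|_S)\big).$$
For $N\ge N_1(R)$, the data $U_0$ and $U_0^N$ satisfy the hypotheses of Proposition 11 with a common bound. Let $U$ and $U^{(N)}$ be the corresponding solutions on the resulting common interval $[0,T]$.

Proposition 11 gives $U\in L^\infty_t\mathcal X^r$ and $\gamma\in L^\infty_tC^{1+\alpha}$. Proposition 10 and (2.9) give the Lipschitz statement in (c).

For strong continuity we use the argument of Bona and Smith [BS]. Take a ladder ending at $r$, and extend it by one step to $s>r$. Set
$$c_N=N^r\|U_0-U_0^N\|_0+N^{r-s}\big(1+\|U_0^N\|_s\big).$$
The map $U_0\mapsto(c_N)$ is continuous from $\mathcal X^r$ to $\ell^2$.

Let $U_N$ be the dyadic piece of $U$, with the third component first extended to $\mathbb T_*$. By Proposition 10 and (6.1), for $N\ge N_1$,

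$$
\sup_t\|U_N\|_r\lesssim\sup_t\Big(N^r\|U-U^{(N)}\|_0+N^{r-s}\|U^{(N)}\|_s\Big)\le Cc_N,
$$

where $C$ depends only on $R$ and $\|U_0\|_r$.

So the high-frequency tails of $U$ are small in $\mathcal X^r$, uniformly in time and uniformly along any convergent sequence of data. Each finite sum of dyadic pieces is continuous in time and in the data, because $U$ has these properties in $\mathcal X^0$. This proves (a) and (c).

Finally, $u\in L^2_tC^\alpha$ by (2.8) and (3.3). Since $v=\Phi_t+D\Phi\,V$, the map $\Phi$ carries the trajectories of $V$ onto those of $u$. The particle flow is therefore
$$\Phi(t)\circ X_{t,0}\circ\Phi(0)^{-1},$$
and (d) follows from Lemma 8. ∎

## References

[AlKT] T. Alazard, I. Kukavica, A. Tuffaha, *Global-in-time weak solutions for an inviscid free surface fluid-structure problem without damping*, arXiv:2404.09820.

[ASY] T. Alazard, C. Shao, H. Yang, *Global well-posedness of a 2D fluid-structure interaction problem with free surface*, arXiv:2504.00213.

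[AyKT] M. S. Aydın, I. Kukavica, A. Tuffaha, *A free boundary inviscid model of flow-structure interaction*, arXiv:2501.12515.

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds*, Amer. J. Math. 126 (2004).

[BL] J. Bourgain, D. Li, *Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces*, Invent. Math. 201 (2015).

[BS] J. L. Bona, R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London A 278 (1975).

[C] P. Constantin, *An Eulerian–Lagrangian approach for incompressible fluids: local theory*, J. Amer. Math. Soc. 14 (2001).

[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, *Paracontrolled distributions and singular PDEs*, Forum Math. Pi 3 (2015).

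[KT] I. Kukavica, A. Tuffaha, *A free boundary inviscid model of flow-structure interaction*, arXiv:2205.12103.

[T] G. M. Troianiello, *Elliptic Differential Equations and Obstacle Problems*, Plenum, 1987.

[WY] W. Wang, L. Yang, *Global well-posedness for a damped two-dimensional fluid-beam system*, arXiv:2610.18310.

[Z] A. K. Zvonkin, *A transformation of the phase space of a diffusion process that removes the drift*, Math. USSR Sb. 22 (1974).
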